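# Extending Partial Bar Visibility Representations Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *bar visibility representation* of a graph assigns disjoint horizontal bars to the vertices so that two vertices are adjacent exactly when an unobstructed vertical strip of positive width joins their bars. It is NP-complete to decide whether bars prescribed for $k$ vertices of an undirected graph extend to such a representation. We show that this problem can be solved in time $f(k)\cdot n^3$, for a computable function $f$. No embedding or orientation of the graph is given, and the prescribed bars need not be in general position. The proof shows that every extension is certified by a subgraph with $O(k)$ faces, and that this subgraph can be moved away from the centre of a large wall. We also show that digraphs with a strong visibility representation can be recognized in linear time, which answers a question of Chaplick, Guśpiel, Gutowski, Krawczyk and Liotta.

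## 1 Introduction

In a visibility representation of a graph, the vertices are disjoint geometric objects, and adjacency is read off from which objects see each other. The variant with horizontal segments and vertical lines of sight goes back to early work on circuit layout, and it remains a basic step in graph drawing algorithms [13]. We use the three models of Tamassia and Tollis [25], with the conventions of Chaplick et al. [9].

A *bar* is an open horizontal segment of positive length. Consider a family of disjoint bars. A *visibility ray* is a closed vertical segment that has its ends on two bars and meets no third one. A *visibility gap* is a non-empty open axis-parallel rectangle that extends from one bar up to another and meets no bar. An assignment of disjoint bars to the vertices of a graph is

- a *weak visibility representation* if all adjacent pairs are joined by rays;
- a *strong visibility representation* if exactly the adjacent pairs are joined by rays;
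- a *bar visibility representation* if exactly the adjacent pairs are joined by gaps.

For a digraph, the tail of each edge must also lie below its head.

Undirected graphs with a weak or a bar visibility representation can be recognized in linear time [25, 27]. Recognition is NP-complete for undirected graphs in the strong model [2] and for digraphs in the weak model [16].

In an extension problem, part of the representation is prescribed. This keeps some problems easy, such as planarity with curved edges [4]. It makes others NP-hard, such as straight-line drawing [19] and several kinds of contact representation [8]. Chaplick et al. [9] introduced the following problem.

**Bar Visibility Representation Extension:**
**Input:** An undirected graph $G$ with $n$ vertices, and a bar $\psi'(a)$ for each vertex $a$ in a set $V'\subseteq V(G)$ of $k$ *fixed* vertices.
**Question:** Is there a bar visibility representation of $G$ that agrees with $\psi'$ on $V'$?

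They proved it NP-complete. Their positive result is an $O(n\log^2 n)$ algorithm for rectangular representations of planar $st$-graphs, where the direction of every edge is part of the input. A later algorithm for extending rectangular duals also takes the orientations as given [10]. In the problem above one must find the embedding and the orientation, and we know of no earlier polynomial-time algorithm for an arbitrary constant $k$. Our main result is the following.

**Theorem 1.** *There is a computable function $f$ such that Bar Visibility Representation Extension can be solved in time $f(k)\cdot n^3$. If an extension exists, one can be constructed in the same time.*

By the hardness result of [9], $f$ cannot be a polynomial unless $\mathsf P=\mathsf{NP}$. Under the same assumption, Theorem 1 has no analogue for strong visibility of graphs or weak visibility of digraphs, which are hard already for $k=0$.

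Parameterized algorithms for drawing extension usually require the missing part to be small [6, 11, 15], or restrict the whole graph [3]. In Theorem 1 the missing part is arbitrary.

Increasing homeomorphisms of the two axes preserve representations, so only the order of the coordinates of $\psi'$ matters. Trying all orders gives a result on simultaneous representations.

**Corollary 1.** *Let $G_1,\dots,G_m$ be graphs, any two of which share exactly the same set $V'$ of $k$ vertices. For a computable function $g$, one can decide in time $g(k)\sum_i|V(G_i)|^3$ whether they have bar visibility representations that agree on $V'$.*

The proof of Theorem 1 encodes a representation by numbers on vertices and faces. This encoding comes from tessellation representations [24, 26] and, before them, from the electrical theory of rectangle dissections [7]. The algorithm follows the irrelevant vertex method of Robertson and Seymour [21], in the form that Grohe used for crossing numbers [18]. Our rerouting inside an annulus is modelled on work of Golovach, Stamoulis and Thilikos [17]. The main new ingredient is a certificate of bounded complexity, called a *frame*. Frames are needed because a representation constrains all edges and non-edges at once, and both adding and deleting an edge can destroy extendability.

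Chaplick et al. [9] also asked whether digraphs with a strong visibility representation can be recognized efficiently. The same encoding answers this. As in [9], let $st(G)$ consist of the digraph $G$, two new vertices $s,t$, the edge $(s,t)$, edges from $s$ to all sources of $G$, and edges from all sinks of $G$ to $t$.

**Theorem 2.** *A digraph $G$ has a strong visibility representation if and only if $st(G)$ is a planar $st$-graph and $(u,v)$ is an edge of $G$ whenever an inner face of $st(G)$ has source $u\ne s$ and sink $v\neq t$. This condition does not depend on the embedding, and it can be tested in linear time.*

The condition is the directed counterpart of the strong $st$-numberings of [25]. Theorem 2 is proved in Appendix A.

Section 2 collects definitions and known tools, and Appendix B states the facts that we use about walls and linkages. Section 3 presents the structural lemmas and the algorithm. The lemmas are proved in Appendix C. Section 4 lists open problems.

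## 2 Preliminaries

Input graphs are simple, while auxiliary graphs may have parallel edges. Plane graphs are drawn on the oriented sphere, or in the plane when an outer face has been chosen. A *corner* is the angle between two consecutive edges at a vertex. In a 2-connected plane graph each face is bounded by a cycle, so it has at most one corner at any vertex. We write $\psi'(a)=(l_a,r_a)\times\{y_a\}$.

A *plane $st$-graph* is an acyclic plane digraph with a single source $s$ and a single sink $t$, both on the outer face. A *planar $st$-graph* is a digraph that has such an embedding. The outer face is treated as two faces, $s^*$ on the left and $t^*$ on the right. The following facts are classical [13, 24, 25, 26].

**(P1)** Each inner face is bounded by two directed paths, its *left path* and its *right path*, which run from the *source* of the face to its *sink*.

**(P2)** At a vertex $v\ne s,t$ the incoming edges are consecutive. The two faces that separate them from the outgoing edges are the *left face* and the *right face* of $v$. A face is the right face of the inner vertices of its left path, and symmetrically. For $s$ and $t$, the left and right faces are $s^*$ and $t^*$.

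**(P3)** Let $y$ be a function on vertices that increases along every edge. Let $x$ be a function on faces that increases from the left side of every edge to its right side. Give each vertex $v$ the bar at height $y(v)$ that extends from $x(\text{left face of }v)$ to $x(\text{right face of }v)$. Give each edge $(u,v)$, with left face $f$ and right face $g$, the *tile* $(x(f),x(g))\times(y(u),y(v))$. Then the bars form a bar visibility representation. The tiles are disjoint visibility gaps, and their closures cover the rectangle between the bars of $s$ and $t$.

A *wall* $W$ is a subdivision of a square piece of the hexagonal grid. Its *layers* are the concentric cycles $C_1,C_2,\dots$, where $C_1$ is the perimeter. For $i\geq2$, let $\Delta_i$ be the closed disc that is bounded by $C_i$ and does not contain $C_1$. The *centre* of $W$ is the disc of the third layer counted from the inside.

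We also use Courcelle's theorem [5, 12]. Given a formula of monadic second-order logic (MSO) over vertex and edge sets, and a tree decomposition of a graph, one can decide the formula and find witnesses for its leading existential quantifiers. The running time is linear in the size of the graph, times a computable function of the formula and the width.

## 3 Bar visibility representations of undirected graphs

Section 3.1 shows that extendability is witnessed by a frame, and that frames can be simplified and moved. Section 3.2 turns this into an algorithm. Throughout, $k\geq1$.

### 3.1 Structural properties

Let $H$ be a plane graph with a distinguished edge $e_0=st$. A *labeling* of $H$ gives each vertex $v$ a real *height* $y(v)$ and each face $f$ a real *value* $x(f)$. We require that $y(s)<y(t)$, and that

$$\bigl(y(v)-y(u)\bigr)\,\bigl(x(g)-x(f)\bigr)>0 \tag{1}$$

whenever an edge other than $e_0$, traversed from $u$ to $v$, has $f$ on its left and $g$ on its right. Condition (1) does not depend on the direction of traversal.

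An *augmentation* of $G$ is a 2-connected plane graph $A$ on $V(G)\cup\{s,t\}$ with a distinguished edge $e_0=st$, in which two vertices of $G$ are adjacent if and only if they are adjacent in $G$. Thus edges of $G$ may be repeated, and the edges at $s$ and $t$ are arbitrary. Repetition is needed because two bars may see each other through several gaps.

**Lemma 1 (Labeling Lemma).**
1. *Let $H$ be labeled, with at least three vertices and no isolated vertex. Directing all edges upward makes $H-e_0$ a plane $st$-graph, whose faces $s^*$ and $t^*$ are the two faces at $e_0$. In particular, $H$ is 2-connected.*
2. *The bars that (P3) gives to $V(G)$ in a labeled augmentation form a bar visibility representation of $G$. Every bar visibility representation of $G$ arises in this way.*

A labeling *respects* $\psi'$ if every $a\in V'$ has height $y_a$, and its left and right faces have values $l_a$ and $r_a$. The corners of these two faces at $a$ are *pinned*, and a face is *pinned* if it contains a pinned corner. All other faces at $a$ have values strictly between $l_a$ and $r_a$. Hence the heights of non-fixed vertices and the values of unpinned faces can always be perturbed slightly. By Lemma 1, $\psi'$ is extendable if and only if some augmentation has a labeling that respects $\psi'$.

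A *frame* of an augmentation $A$ is a 2-connected subgraph $H$ of $A$ that contains $e_0$ and $V'$, together with a labeling of $H$ that respects $\psi'$, such that:

- **(F1)** every pinned corner of $H$ is a corner of $A$, that is, no other edge of $A$ enters it;
- **(F2)** any two pinned corners in the same face of $H$ lie in the same face of $A$.

The next two lemmas say that frames certify extendability and can be chosen to be simple.

**Lemma 2 (Ear Lemma).** *If $A$ has a frame, then $A$ has a labeling that respects $\psi'$.*

**Lemma 3 (Frame Lemma).** *If $A$ has a labeling that respects $\psi'$, then $A$ has a frame with at most $10k+2$ faces.*

We call such a frame *small*. The *branch vertices* of a frame are its vertices of degree at least three, together with $V'\cup\{s,t\}$. They divide the frame into *branch paths*. By Euler's formula, a small frame has at most $21k+2$ branch vertices and at most $31k+2$ branch paths. Both numbers are at most
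$$N=33k.$$

The *shape* of a frame is the plane graph obtained by replacing each branch path with an edge. In the shape we keep track of $s$, $t$, $e_0$, the fixed vertices and the pinned corners. Heights are monotone along every branch path, so a labeling of the frame induces one of its shape. Conversely, a labeling of a shape extends by interpolation to every subdivision that leaves $e_0$ intact.

The last lemma moves a frame out of the middle of a wall.

**Lemma 4 (Rerouting Lemma).** *There is a computable function $h$ with the following property. Let $A$ be an augmentation that has a frame. Let $W$ be a wall in $A$ with at least $h(k)$ layers, such that $\Delta_2$ contains no vertex of $V'\cup\{s,t\}$. Then $A$ has a frame that is disjoint from the centre of $W$.*

### 3.2 Algorithm

We reject non-planar graphs at once, so $G$ has $O(n)$ edges.

**Components.** In any representation, the bars of one component project onto an open interval of the $x$-axis. Different components have disjoint intervals: if two bars overlap in projection, a generic vertical line through both yields a path between their vertices. Components without fixed vertices are tested as in [25] and placed to the right of everything else.

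Let $G_1,\dots,G_m$ be the remaining components. Let $(\alpha_i,\beta_i)$ be the smallest interval containing the projections of the fixed bars of $G_i$. If these intervals are not disjoint, we reject. Otherwise we number them from left to right and put
$$z_0=\alpha_1-1,\qquad z_i=(\beta_i+\alpha_{i+1})/2\quad(1\leq i<m),\qquad z_m=\beta_m+1 .$$

An extension exists if and only if each $G_i$ has an extension in the strip $z_{i-1}<x<z_i$. Sufficiency is clear. For necessity, consider the right side of $G_i$. If $\beta_i=z_i$, the next component prevents $G_i$ from passing $z_i$. If $\beta_i<z_i$, we compress the part of its representation that lies to the right of $\beta_i$. The left side is symmetric.

To enforce the strip, we add to $G_i$ two isolated fixed vertices with bars over $(z_{i-1}-1,z_{i-1})$ and $(z_i,z_i+1)$. This raises $k$ by at most two. From now on, $G$ consists of a connected graph $G_0$ and two isolated fixed vertices.

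**The outer face.** In a labeled augmentation, a lowest vertex of $G_0$ is adjacent to $s$. We try each vertex $v_0$ of $G_0$ in this role. A *solution* is an augmentation in which $v_0$ is adjacent to $s$, together with a labeling that respects $\psi'$. We call the vertices of $V'\cup\{v_0\}$ *roots*.

By (W1) of Appendix B, in time $f_1(k)\cdot n$ we obtain one of two things:

- a tree decomposition of $G$ whose width is bounded by a computable function of $k$; or
- a wall in $G_0$ that contains $k+2$ disjoint subwalls, lying side by side, with $h(k)$ layers each.

**Case S. The treewidth is small.** We list all 2-connected plane graphs $M$ with at most $N$ vertices and at most $N$ edges, with $s$, $t$, $e_0$, $V'$ and the pinned corners marked. We keep those that have a labeling respecting $\psi'$ with these pinned corners. This can be checked by trying all orderings of the heights and of the values.

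Form $G^*$ from $G$ by adding $s$ and $t$, joining them to each other and to all of $V(G)$, and replacing each edge by $N$ parallel copies. The treewidth remains bounded. For each listed $M$, we ask for a spanning subgraph $A$ of $G^*$, a subgraph $H$ of $A$, and a partition of $E(A)\setminus E(H)$ into sets $E_f$ indexed by the faces of $M$, subject to four conditions.

1. $A$ is 2-connected, and it contains a copy of $sv_0$ and a copy of every edge of $G$.
2. $H$ is a subdivision of $M$ in which $s$, $t$ and the fixed vertices play their own roles and $e_0$ is not subdivided. Let $K_f$ be the cycle of $H$ that corresponds to the boundary of $f$.
3. All edges at a vertex outside $H$ belong to the same set. A vertex of $H$ incident with an edge of $E_f$ lies on $K_f$, and $f$ has no pinned corner at that vertex.
4. For each $f$, take $K_f\cup E_f$ and add a vertex $p_f$ adjacent to the vertices at which $f$ has pinned corners. This graph has a plane drawing in a disc with boundary $K_f$.

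Condition 4 says that the graph is planar after one more vertex, adjacent to all of $K_f$, is added. Planarity is expressible in MSO through forbidden minors, and $M$ has bounded size. So the whole question is an MSO formula whose length depends only on $k$, and Courcelle's theorem answers it in time $f_2(k)\cdot n$.

Suppose that the answer is positive for some $M$. Draw $H$ as $M$ is drawn, insert the drawings from condition 4 into its faces, and erase the vertices $p_f$. This makes $A$ an augmentation. Condition 3 gives (F1), and the vertices $p_f$ witness (F2). So $H$ is a frame, and the Ear Lemma yields a solution.

Conversely, suppose that a solution $A$ exists, and let $H$ be a small frame of it. Repeatedly delete an edge outside $H$ that is parallel to another edge. Then $H$ is still a frame, and each adjacent pair is joined by at most $N$ edges. Let $E_f$ be the set of edges drawn in the face $f$ of $H$. Conditions 1 and 2 hold, condition 3 follows from (F1), and condition 4 follows from (F2).

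**Case L. There is a large wall.** Fix a plane drawing of $G_0$. There are at most $k+1$ roots, so one of the $k+2$ subwalls, say $W$, has no root on or inside its perimeter $C_1$. Each root in $G_0$ is then joined to $C_1$ by a path that avoids $C_2$.

Now consider any solution $A$, and regard $W$ as a wall in $A$ by choosing one copy of each edge. The vertex $s$ is adjacent to $v_0$, the vertex $t$ is adjacent to $s$, and the two isolated vertices of $G$ are adjacent to $s$ and $t$. Therefore:

$$\text{in every solution, } \Delta_2 \text{ contains neither a root nor } s \text{ nor } t. \tag{2}$$

Let $C$ be the layer that bounds the centre, and let $W^\circ$ be the subwall bounded by the next layer inward. Let $U$ be the component of $G_0-V(C)$ that contains $W^\circ$. In every solution, $U$ lies in the interior of the centre, so by (2) it has no neighbour in $\{s,t\}$.

Suppose that $U$ contains a cut vertex $c$ of $G_0$. Some component of $G_0-c$ misses $C$, and hence lies in $U$. Then $c$ would be a cut vertex of any solution. So in this case we reject $v_0$.

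Otherwise, let $Q$ be the block of $U$ that contains $W^\circ$. A component of $G_0-V(Q)$ that missed $C$ would lie in $U$ and would have only one neighbour in the block $Q$. That neighbour would be a cut vertex of $G_0$. Hence $G_0-V(Q)$ is connected.

In our fixed drawing, $G_0-V(Q)$ lies in a single face of $Q$. Let $K$ be the cycle that bounds this face. All neighbours of $G_0-V(Q)$ in $Q$ lie on $K$. Let $G'$ be obtained from $G$ by deleting the vertices and edges of $Q$ that do not belong to $K$. Since $W^\circ$ is not a cycle, $G'$ has fewer edges than $G$. It again consists of a connected graph and two isolated fixed vertices.

*Claim. $G$ has a solution if and only if $G'$ has one.*

Let $A$ be a solution for $G$. By (2) and the Rerouting Lemma, $A$ has a frame $H$ disjoint from the centre, and hence from $Q$. Let $A'$ arise from $A$ by removing the deleted vertices and all copies of the deleted edges. The removed part attaches to $A'$ only on $K$, and $K$ stays connected after the removal of any one vertex. So $A'$ is 2-connected. It is an augmentation of $G'$ with frame $H$, and the Ear Lemma makes it a solution.

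Conversely, let $A'$ be a solution for $G'$. The graph $A'-V(K)$ is connected, because $G_0-V(Q)$ is connected and contains $v_0$. So, for any choice of copies of the edges of $K$, one side of the resulting cycle contains nothing but further copies of those edges. Choosing the innermost copies, we get a face of $A'$ bounded by a copy of $K$. This face is incident with no fixed vertex. Draw the deleted part of $Q$ in it, mirrored if necessary. The result $A$ is 2-connected, because $A'$ and $Q$ are. No pinned face has changed, so $A'$ is a frame of $A$, and the Ear Lemma makes $A$ a solution. This proves the claim.

In Case L we replace $G$ by $G'$ and repeat.

**Running time.** For each of at most $n$ choices of $v_0$, Case L occurs $O(n)$ times and Case S at most once. Each occurrence takes time linear in $n$ for fixed $k$, with a computable dependence on $k$. To construct an extension, we take the frame found in Case S, apply the Ear Lemma, and undo the reductions as in the proof of the claim. This adds $O(n)$ ears. Each takes $O(n)$ time if heights and values are stored as ranks. Theorem 1 follows. ∎

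## 4 Concluding Remarks and Open Problems

We have shown that, for bar visibility of undirected graphs, the cost of extending a partial representation is superpolynomial only in the number of prescribed bars. Our function $f$ is very large, since it combines the linkage theorem with Courcelle's theorem. It would be interesting to obtain a bound of the form $2^{k^{O(1)}}n^{O(1)}$, or a running time linear in $n$.

We leave two further questions unanswered. The first is whether Theorem 1 holds for weak visibility of undirected graphs. There a frame may use arbitrarily many edges that are not in the input graph, so the argument of Case S does not apply. The second is the extension problem for strong visibility of digraphs. It was raised in [9] together with the recognition problem, and Theorem 2 settles only the latter.

## A Digraphs that admit strong visibility representations

*Proof of Theorem 2.* Consider the bars and tiles of (P3). For an inner face $f$ with source $u$ and sink $v$, let $\sigma_f=\{x(f)\}\times[y(u),y(v)]$. The ends of $\sigma_f$ lie on the bars of $u$ and $v$, since $f$ is not the left or right face of either vertex. A third bar meeting $\sigma_f$ would also meet a tile or a bar of the left path of $f$. So $\sigma_f$ is a visibility ray.

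Conversely, take any ray, and a point on it whose height is that of no bar. This point lies in a tile or on a vertical side of a tile. In the first case the ray joins the ends of an edge, and in the second it equals some $\sigma_f$. Hence:

**(R)** Two bars are joined by a ray if and only if their vertices are the ends of an edge, or the source and the sink of an inner face.

Call an inner face *harmless* if its source is $s$, or its sink is $t$, or its source and sink are joined by an edge of $G$.

*Sufficiency.* Suppose that all inner faces of an embedding of $st(G)$ are harmless. Apply (P3) to any admissible $x$ and $y$, and erase the bars of $s$ and $t$. By (R), this gives a strong representation of $G$.

*Necessity.* Take a strong representation of $G$, and apply Lemma 1(2) to the graph defined by its visibility gaps. We obtain a plane $st$-graph whose bars, apart from those of $s$ and $t$, are the given ones. Insert into each inner face an edge from its source to its sink, and add an edge $(s,t)$ along the outer boundary. Call the result $D$.

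By (R), all inner faces of $D$ are harmless, and the edges of $D$ between vertices of $G$ are exactly the edges of $G$, possibly repeated. An incoming edge of a source of $G$ can only come from $s$, and similarly for sinks. So $D$ contains $st(G)$. Delete the surplus edges one at a time. Every intermediate graph is a plane $st$-graph, and we check that its inner faces stay harmless.

If the deleted edge $e$ is incident with $s$ or $t$, then so is the merged face. Otherwise $e=(u,v)$ has a parallel copy. By acyclicity, all vertices enclosed between $e$ and this copy lie on directed paths from $u$ to $v$. So the face on that side of $e$ has source $u$ and sink $v$. The merged face then has the source and sink of the face on the other side, or it is the outer face.

*Independence of the embedding.* By [14], the embeddings of a planar $st$-graph arise from its $SPQR$-tree by flipping rigid skeletons and permuting the edges of parallel skeletons. The inner faces of the graph correspond to the inner faces of the skeletons, with the same sources and sinks. Flips and permutations do not change the list of these pairs.

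It therefore suffices to compute one embedding and compare its list of pairs with $E(G)$. With radix sorting this takes linear time. ∎

## B Walls and linkages

The *elementary wall* of height $h$ is obtained from the grid $[2h]\times[h]$ by keeping the vertical edge between $(i,j)$ and $(i,j+1)$ only when $i+j$ is even, and then deleting vertices of degree one. A wall is a subdivision of an elementary wall. Its layers are obtained by repeatedly removing the perimeter and pruning vertices of degree one. We use the following standard facts.

**(W1)** A planar graph without a wall of height $h$ has treewidth $O(h)$ [23]. In linear time for fixed $h$, one can find either a wall of height $h$ or a tree decomposition of width $O(h)$. Indeed, the algorithm of [20] returns such a decomposition, or a subgraph of large but bounded treewidth, in which Courcelle's theorem finds the wall.

**(W2)** A wall of height at least four is a subdivision of a 3-connected graph. So its drawing on the sphere is unique up to homeomorphism, and $\Delta_2\supset\Delta_3\supset\cdots$ holds in every drawing.

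**(W3)** There is a computable function $d(q,j)$ with the following property. If a layer $C_i$, $i\geq2$, is followed by at least $d(q,j)$ further layers, then it has $q$ vertices, called *pegs*, such that:

- **(a)** there are $q$ disjoint paths in the wall from $C_1$ to the pegs that avoid the interior of $\Delta_i$;
- **(b)** if $J$ is a graph of maximum degree at most three with at most $j$ vertices, drawn in a closed disc and meeting its boundary only in leaves, then every injection of these boundary leaves into the pegs that preserves cyclic order extends to a homeomorphism of the disc onto $\Delta_i$ that takes $J$ onto a subgraph of the wall disjoint from the centre.

For (a), take $q$ vertical paths near the middle of the wall, and let the pegs be the vertices where they leave the top side of $C_i$ downward. For (b), draw $J$ orthogonally with its boundary leaves on the top side, and trace an enlarged copy in the rows between $C_i$ and the centre. Only finitely many drawings $J$ have to be considered.

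A *linkage* is a family of vertex-disjoint paths, which may be single vertices. Two linkages are *equivalent* if they join the same pairs of ends. We use the linkage theorem of Robertson and Seymour [22], in the effective planar form of Adler et al. [1].

**(L)** There is a computable function $w(p)\geq3$ such that, if a planar graph $\Gamma$ has treewidth greater than $w(p)$ and contains a linkage $L$ of at most $p$ paths, then $\Gamma-v$ contains a linkage equivalent to $L$ for some vertex $v$.

## C Proofs of the structural properties

### C.1 Labelings

*Proof of the Labeling Lemma.* (1) Let $v\neq s,t$, and traverse each edge at $v$ away from $v$. The differences $x(g)-x(f)$ in (1) telescope around $v$, so their sum is zero. None of them is zero, so both signs occur. Hence $v$ has a lower neighbour and a higher neighbour.

A maximal descending path from $v$ therefore ends in $\{s,t\}$, and so does a maximal ascending path. Since $y(s)<y(t)$, the first ends in $s$ and the second in $t$. So the upward orientation of $H-e_0$ is acyclic, with single source $s$ and single sink $t$. Both lie on the face that contained $e_0$. An $st$-graph together with the edge $st$ is 2-connected.

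(2) The first statement follows from part 1 and (P3). Erasing the lowest and the highest bar does not affect visibility among the others.

For the second statement, take a representation of $G$. Add a bar $s$ below it and a bar $t$ above it, with equal projections that extend beyond all other bars. Draw one edge through each maximal visibility gap, shrink every bar to a point, and add $e_0$ around the outside. This gives a connected plane graph $A$. Let $y$ be the heights of the bars.

Give each side of each edge $e\neq e_0$ the abscissa of the corresponding side of its gap. Two edge sides that meet in a corner get the same abscissa. Indeed, either their gaps abut above or below a bar, or both gaps reach the same end of that bar. So the abscissa is constant along the boundary of each face, and this defines $x$.

Condition (1) holds because gaps have positive width and height. The smallest and largest values at a vertex are the ends of its bar. By part 1, $A$ is an augmentation. ∎

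### C.2 Frames

*Proof of the Ear Lemma.* Let $H\neq A$ be a frame. We construct a larger frame; repeating this eventually gives $A$ itself.

Both $H$ and $A$ are 2-connected. So $A$ contains a path $P$ with distinct ends $u,v$ in $H$, whose edges and inner vertices are not in $H$. The graph $H\cup P$ is 2-connected, and $P$ lies in a face $f$ of $H$.

Perturb the heights so that only fixed vertices can have equal heights. We claim that $y(u)\neq y(v)$. Otherwise $u$ and $v$ are fixed and lie on no common directed path. Then $f$ is an inner face, and by (P1) one of them, say $u$, is an inner vertex of its left path. By (P2), $f$ is the right face of $u$. So $P$ enters a pinned corner, contrary to (F1).

Choose heights that are strictly monotone along $P$. The path splits $f$ into two faces. By (F1) and (F2), one of them contains all pinned corners of $f$, if there are any. Give this face the value $x(f)$. Give the other face the value $x(f)+\varepsilon$ or $x(f)-\varepsilon$, with the sign chosen so that (1) holds on $P$. For small $\varepsilon>0$, condition (1) continues to hold on $H$.

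Every pinned corner keeps its value. Every other corner at a fixed vertex $a$ keeps a value strictly between $l_a$ and $r_a$. So the new labeling respects $\psi'$ and has the same pinned corners. Conditions (F1) and (F2) are inherited from $H$. ∎

*Proof of the Frame Lemma.* The labeled graph $A$ is a frame of itself. Among the frames with the same pinned corners, choose $H$ with the fewest edges.

Call an edge *protected* if it is $e_0$ or bounds a pinned corner. There are at most $4k+1$ protected edges. Call a face *plain* if it has no protected edge. At most $8k+2$ faces are not plain, and they include $s^*$, $t^*$ and all pinned faces. Perturb the labeling so that two different faces have equal values only if both are pinned.

Let $f$ be a plain face. Let $m>x(f)$ be the smallest value of a face that lies across an edge of the right path of $f$. We claim that at least two such faces have value $m$.

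Suppose that only one face $g$ does. Delete all edges between $f$ and $g$, and then all isolated vertices. Give the merged face the value $m$, and call the result $H'$. The edges of the left path of $f$ still satisfy (1), since the value on their right has increased. The remaining edges of the right path have values greater than $m$ on their right, so they satisfy (1) as well. No other inequality has changed.

No protected edge was deleted, so $H'$ contains $e_0$, all fixed vertices and all pinned corners. By Lemma 1(1), $H'$ is 2-connected.

Let $a$ be a fixed vertex on $f$. Since $f$ is not pinned, $a$ is the source or the sink of $f$, and $l_a<x(f)<m$. The edge of the right path of $f$ at $a$ is not protected. So the face across it is not the right face of $a$, and hence $m<r_a$. Thus the labeling of $H'$ respects $\psi'$ and has the same pinned corners. We did not merge two pinned faces, so (F2) still holds. Then $H'$ is a smaller frame, a contradiction. This proves the claim.

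It follows that $f$ is adjacent to two pinned faces across its right path. By symmetry, it is adjacent to two pinned faces of smaller value across its left path.

Adjacency between plain faces and pinned faces defines a simple bipartite planar graph. Suppose there are $p$ plain faces. There are at most $2k$ pinned faces, so Euler's formula gives $4p\leq2(p+2k)$. Hence $p\leq2k$, and $H$ has at most $10k+2$ faces. ∎

### C.3 Rerouting

*Proof of the Rerouting Lemma.* Put
$$q=w(N)+N+2,\qquad h(k)=1+(N+1)(2q+1)+d(q,\,2N+q).$$

By Lemmas 2 and 3, $A$ has a small frame. Let $B$ be its set of branch vertices, so $|B|\leq N$. Starting from $C_2$, form $N+1$ consecutive groups of $2q+1$ layers each. The groups span disjoint closed annuli, so one of these annuli contains no vertex of $B$. Name its layers $D_1,\dots,D_{2q+1}$, from the outside to the inside, and let $Z=D_1\cup\dots\cup D_q$.

*Step 1: a small separator.* Consider the frames that have the same shape, the same branch vertices and the same edges at these vertices as our small frame. Among them, choose $H$ with the fewest edges outside $Z$. The graph $L=H-B$ is a linkage of at most $N$ paths.

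Suppose that we replace $L$ by an equivalent linkage in $L\cup Z$. The new linkage avoids $B$, and the cyclic order of the edges at each branch vertex is unchanged. These cyclic orders determine the faces of a connected plane graph. So the shape is unchanged, and the same pairs of pinned corners share a face. Hence we obtain a frame again.

We claim that $L\cup Z$ has treewidth at most $w(N)$. Suppose not. Discard the cycles of $Z$ that miss $L$, and suppress all vertices of degree two that are not ends of $L$. The treewidth still exceeds $w(N)$. By (L), some equivalent linkage avoids one of the remaining vertices $v$.

This vertex is not an end of $L$, so it has degree at least three in $L\cup Z$. Hence it is incident with an edge of $L$ outside $Z$. The new linkage misses this edge and uses no new edge outside $Z$. This contradicts the choice of $H$, and the claim follows.

So $H\cup Z$ has treewidth at most $w(N)+N=q-2$. Suppose that it contained $q$ disjoint paths $P_1,\dots,P_q$ from $D_1$ to $D_q$. Each of them would meet all of $D_1,\dots,D_q$. The sets $P_i\cup D_j$ would then form a bramble of order at least $q$, forcing treewidth at least $q-1$. By Menger's theorem, fewer than $q$ vertices therefore meet all paths from $D_1$ to $D_q$ in $H\cup Z$.

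*Step 2: a curve linked to the pegs.* Apply (W3) to $D_{2q+1}$ with $j=2N+q$. For each of the $q$ paths from (W3a), take the part from its last vertex on $D_{q+1}$ to its peg. Call these parts *rails*. Let $\Gamma$ be the part of

$$H\cup D_1\cup\dots\cup D_{2q}\cup(\text{rails})$$

that lies in the closed annulus between $D_1$ and $D_{2q+1}$.

Every path in $\Gamma$ from $D_1$ to a peg begins with a path from $D_1$ to $D_q$ in $H\cup Z$. So a minimum set $X$ separating $D_1$ from the pegs in $\Gamma$ has fewer than $q$ vertices. By Menger's theorem, $\Gamma$ contains $|X|$ disjoint paths from $D_1$ to the pegs, each with exactly one vertex of $X$.

The set $X$ misses one of the rails, and it misses one of the cycles $D_{q+1},\dots,D_{2q}$, say $D$. That rail meets $D$. So the component $Y$ of $\Gamma-X$ that contains $D$ contains a peg, and is therefore disjoint from $D_1$.

Follow closely the boundary of the face of $Y$ that contains $D_1$. This closed curve crosses only edges from $Y$ to $X$. Slide each crossing along its edge to the end in $X$. The resulting curve contains a simple closed curve $\gamma$ that lies between $D_1$ and $D$, surrounds $D$, and meets $\Gamma$ only in $X$. In particular, $\gamma$ meets $H$ only in $X$.

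Each Menger path must meet $\gamma$, and it does so only at its vertex of $X$. Its remaining part, which we call its *tail*, runs inside $\gamma$ to a peg and avoids the interior of the disc of $D_{2q+1}$.

The annulus contains no branch vertex, so every vertex of $X$ on $H$ has degree two in $H$. Let $X'$ consist of those that have one edge of $H$ inside $\gamma$ and one outside. Move $\gamma$ slightly near the other vertices of $X$, so that it meets $H$ exactly in $X'$. The tails that start in $X'$ stay inside $\gamma$.

*Step 3: redrawing the inside.* Since $\gamma$ is confined to $\Delta_2$, up to the slight move just made, it encloses no vertex of $V'\cup\{s,t\}$. All pinned corners, the edges bounding them, and $e_0$ lie outside $\gamma$.

We first modify $H$ as an abstract labeled plane graph. Let $v$ be a vertex of degree at least four inside $\gamma$. By (P2), two consecutive edges at $v$ are both outgoing or both incoming. Transfer them to a new vertex $v'$ joined to $v$. Put $v'$ slightly above $v$ in the first case and slightly below $v$ in the second.

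The new edge separates the face to the left of the pair from the face to its right. The first of these faces has the smaller value, so (1) holds for the new edge. Faces and pinned corners are unchanged. Repeat this until every vertex inside $\gamma$ has degree at most three, and call the resulting labeled graph $\widetilde H$.

Let $J$ be the part of $\widetilde H$ in the closed disc bounded by $\gamma$, with its vertices of degree two suppressed. Then $J$ has maximum degree at most three, and it meets $\gamma$ exactly in the leaves $X'$. The degrees in the shape of $H$ sum to at most $2N$, so $J$ has at most $2N+q$ vertices.

The tails are disjoint paths across an annulus, so they map $X'$ to the pegs preserving cyclic order. By (W3b), the wall contains a copy of the drawing $J$ that lies in the disc of $D_{2q+1}$, is attached at these pegs, and avoids the centre. Let $H'$ be the union of

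- the part of $H$ outside $\gamma$, including $X'$;
- the tails that start in $X'$;
- this copy of $J$.

Then $H'$ is a subgraph of $A$ that avoids the centre. It is the image of $\widetilde H$ under a homeomorphism of the sphere that is the identity outside $\gamma$. So $H'$ has the same shape as $\widetilde H$, and it inherits a labeling that respects $\psi'$. Its pinned corners are those of $H$, and two of them share a face of $H'$ exactly when they share a face of $H$. Hence (F1) and (F2) hold, and $H'$ is the required frame. ∎
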